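\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\maxcsp}{\textsc{Max-$w$-CSP}$_q$}

\title{Simultaneous Approximation of CSPs via Random Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much work does it take to find one assignment that does well on $k$
weighted constraint satisfaction problems at once? For constraints of arity $w$
over an alphabet of size $q$, Bhangale, Kopparty and Sachdeva obtained a
$(1/q^{w-1}-\eps)$-Pareto approximation in time
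$2^{O((k^4/\eps^2)\log(k/\eps))}\cdot\poly(n)$.

We give a short proof of their theorem, with $k^2$ in place of $k^4$. The
algorithm freezes a small random fraction of the variables to random values,
solves a linear program, rounds it, and repeats. The analysis needs only the
inequalities of Markov and Chebyshev and the AM--GM inequality. A separate
argument in the appendix brings the running time down to
$2^{O(k)}\cdot\poly(n)$ for fixed $\eps$. This is polynomial up to
$k=O(\log n)$, where the known hardness result takes over.
\end{abstract}

\section{Introduction}

Approximation algorithms for constraint satisfaction problems (CSPs) usually
produce a random assignment whose expected value is large. For one instance this
is enough. For several instances on the same variables it is not, since the
outcomes that are good for one instance may all be bad for another. Bhangale,
Kopparty and Sachdeva~\cite{BKS15} began the systematic study of this
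\emph{simultaneous} setting. In this paper we give a simpler proof of their main
theorem.

Let $V$ be a set of $n$ variables with values in $[q]$. An instance $\calW$ of
\maxcsp{} is a collection of nonnegatively weighted constraints, each an
arbitrary predicate of at most $w$ variables. We write $\val(f,\calW)$ for the
weight satisfied by $f:V\to[q]$. In \emph{$k$-fold simultaneous} \maxcsp{}, the
input consists of instances $\calW_1,\dots,\calW_k$ and targets
$c_1,\dots,c_k\ge0$. We are promised that some assignment $f^\star$ has
$\val(f^\star,\calW_\ell)\ge c_\ell$ for all $\ell\in[k]$. An
\emph{$\alpha$-Pareto approximation} is an assignment $f$ with
$\val(f,\calW_\ell)\ge\alpha c_\ell$ for all $\ell\in[k]$.

\subsection{Observations about simultaneous approximation}

Two Boolean variables $u,v$ already show what goes wrong with the usual linear
programming relaxation. Let the first instance give weight $2$ to the constraint
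$u=0$ and weight $1$ to $v=1$. Let the second give weight $2$ to $u=1$. The
assignment $u=v=1$ meets the targets $c_1=c_2=1$. So does the fractional point
$u=\frac12$, $v=0$, but either way of rounding $u$ leaves one instance with
nothing. This point draws too much of its value from a single undecided
variable. Our linear program will forbid that.

\subsection{Results}

\begin{theorem}\label{thm:main}
Fix $q\ge2$ and $w\ge1$. There is a randomized algorithm for $k$-fold
simultaneous \maxcsp{} which, given $\eps\in(0,\frac12]$, runs in time
$2^{O((k^2/\eps^2)\log(k/\eps))}\cdot\poly(n)$ and finds a
$\left(\frac1{q^{w-1}}-\eps\right)$-Pareto approximation with probability at
least $0.9$.
\end{theorem}

\paragraph{Remarks}
\begin{enumerate}
\item Theorem~\ref{thm:main} implies the main theorem of~\cite{BKS15}
  (Theorem~1.2 there), which has the same ratio, the same success probability,
  and $k^4$ in the exponent.
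\item The weights and targets are arbitrary, and there is no additive error. As
  usual, $\poly(n)$ includes a polynomial in the bit length of the input.
\end{enumerate}

\subsection{Complementary results}

The same approach reaches larger $k$ if one is willing to use the Lov\'asz Local
Lemma. The next theorem plays no part in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:tight}
For fixed $q$, $w$ and $\eps$, the running time in Theorem~\ref{thm:main} can be
improved to $2^{O(k)}\cdot\poly(n)$.
\end{theorem}

This is polynomial for $k=O(\log n)$, compared with
$k=\tilde O(\log^{1/4}n)$ in~\cite{BKS15}. The range is optimal under the
(randomized) Exponential Time Hypothesis, which rules out every positive ratio
in polynomial time once $k=\omega(\log n)$~\cite[Theorem~1.4]{BKS15}.

\subsection{Our techniques}

\paragraph{The earlier proof.}
The algorithm of~\cite{BKS15} searches the \emph{input} for influential
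variables. Fixing one such variable can make another influential, and this can
go on for a long time. The search therefore grows a tree of partial assignments,
and stops working on an instance after a set number of steps. Instances that
still have high variance are rescued in the analysis by perturbing $f^\star$ on
carefully selected tuples of variables. Most of the proof goes into this rescue.

\paragraph{An attempt.}
We measure influence with respect to the \emph{solution}. Keep only the
constraints satisfied by $f^\star$, and scale their weights to sum to $1$ in
each instance. Call a variable \emph{heavy} if the scaled weight of the
constraints containing it, summed over all instances, exceeds a threshold
$\tau$. There are at most $kw/\tau$ heavy variables. If we knew them and their
values, we could fix them and ask the LP for a solution that puts weight at most
$\tau$ on every other variable. Independent rounding of such a solution has low
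variance in \emph{every} instance. However, enumerating the possible heavy sets
takes time $n^{O(kw/\tau)}$, which is too slow.

\paragraph{A working algorithm.}
We do not need to know which variables are heavy, because fixing some extra
variables does little harm. Freeze each variable with a small probability
$\delta$, to a uniformly random value. With probability at least
$(\delta/q)^{kw/\tau}$, which does not depend on $n$, all heavy variables get
frozen to their correct values. Many other variables get frozen to wrong values,
but these spoil any given constraint with probability at most $w\delta$. So the
LP is likely to stay feasible if we lower the targets slightly. No search tree,
classification of instances or perturbation procedure is needed.

\subsection{Related Work}

The reduction to conjunctions and the rounding rule below are due to
Trevisan~\cite{Tre98}. We use them in the $q$-ary form given in~\cite{BKS15}.
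The plan of applying Chebyshev's inequality to a smooth independent rounding
also comes from~\cite{BKS15}. Bhangale, Khot, Kopparty, Sachdeva and
Thiruvenkatachari~\cite{BKKST18} simplified the perturbation argument for the
special case of \textsc{Max-Cut}, where they reach the ratio $0.878$ for
constant $k$. Their proof still treats low and high variance instances
separately. We know of no other proof of the general theorem. It was recently
applied, with the original bound on $k$, by Goswami and Srinivasan~\cite{GS26}.

Enumerating the few important parts of an optimal solution, as in our first
attempt, is standard in multiobjective optimization. See Gla{\ss}er,
Reitwie{\ss}ner and Witek~\cite{GRW11} for \textsc{Max-SAT}, and Chekuri,
Vondr\'ak and Zenklusen~\cite{CVZ09} for submodular functions. Replacing
enumeration by a random labelling is the idea behind color-coding~\cite{AYZ95}
and random separation~\cite{CCC06}. The closest use we know is by Inamdar et
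al.~\cite{IJL24}, who reduce cardinality-constrained \textsc{Max-SAT} to maximum
coverage. They catch a small unknown set with biased coins and bound the damage
by Markov's inequality, as we do in Lemma~\ref{lem:feasible}. What we add is the
pairing of such a restriction with an LP that caps the weight on each unfrozen
variable. The appendix adapts a discrepancy argument of Harvey~\cite{Har13}.

\subsection{Discussion}

Our proof relies on rounding the variables independently. It would be
interesting to know whether random restrictions can also simplify the
semidefinite programming algorithm of~\cite{BKKST18}, or extend it to
$k=O(\log n)$.

\subsection{Organization of this paper}

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:main} contains
the whole proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:tight} is proved in
Appendix~\ref{sec:tight}.

\section{Notation for the main algorithm}\label{sec:notation}

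A \emph{literal} is a pair $a=(v,i)\in V\times[q]$, and $f$ satisfies it if
$f(v)=i$. A \emph{term} $C$ is a set of $w$ literals on distinct variables. We
put $C(f)=1$ if $f$ satisfies all of them, and $C(f)=0$ otherwise. We write
$v\in C$ if $C$ has a literal on the variable $v$. A \emph{restriction} is a
pair $\rho=(S,h)$ with $S\subseteq V$ and $h:S\to[q]$. Variables in $S$ are
\emph{frozen}, and the others are \emph{free}.

By decreasing $\eps$ slightly, we may assume that $1/\eps$ is an integer. Our
parameters are
\[
\alpha=\frac1{q^{w-1}},\qquad
\eps_0=\frac\eps3,\qquad
\delta=\frac{\eps_0}{2kw},\qquad
\tau=\frac{\eps_0^2}{kw^2(2q)^w}.
\]
A \emph{$\delta$-random restriction} freezes each variable independently with
probability $\delta$, to an independent uniformly random value in $[q]$.

\section{Simultaneous \texorpdfstring{\maxcsp}{Max-w-CSP}}\label{sec:main}

\subsection{Reduction to simple constraints}\label{sec:reduction}

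Pad each constraint with irrelevant variables until it has exactly $w$ of them
(adding dummy variables to $V$ if $n<w$). Replace it by one term of the same
weight for each of its satisfying assignments, and merge equal terms by adding
their weights. This changes the value of no assignment. Next, discard the
instances with $c_\ell=0$, and divide the weights of each remaining instance by
its target. We may thus assume that
\[
\val(f,\calW_\ell)=\sum_C\calW_\ell(C)\,C(f)
\qquad\text{and}\qquad
\val(f^\star,\calW_\ell)\ge1
\qquad\text{for all }\ell\in[k],
\]
where $C$ ranges over terms. Our goal is an $f$ with
$\val(f,\calW_\ell)\ge\alpha-\eps$ for all $\ell$.

\subsection{LP relaxation}

Given $\rho=(S,h)$, let $\LP(\rho)$ be the following system in nonnegative
unknowns $t_{v,i}$ and $y_{\ell,C}$. Think of $t$ as a fractional assignment,
and of $y_{\ell,C}$ as the value that instance $\ell$ collects from the term
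$C$.
\begin{align}
\textstyle\sum_i t_{v,i}&=1
  &&\text{for all }v\in V,\text{ with }t_{v,h(v)}=1\text{ if }v\in S,
  \label{lp:assign}\\
y_{\ell,C}&\le\calW_\ell(C)\,t_a
  &&\text{for all }\ell,\ C\text{ and literals }a\in C,
  \label{lp:term}\\
\textstyle\sum_C y_{\ell,C}&=1-\eps_0
  &&\text{for all }\ell,
  \label{lp:value}\\
\textstyle\sum_\ell\sum_{C\ni a}y_{\ell,C}&\le\tau\,t_a
  &&\text{for all literals }a\text{ on free variables}.
  \label{lp:cap}
\end{align}

\begin{lemma}[Relaxation]\label{lem:feasible}
For a $\delta$-random restriction $\rho$, the system $\LP(\rho)$ is feasible
with probability at least $\frac12(\delta/q)^{kw/\tau}$.
\end{lemma}

\begin{proof}
Define
\[
y^\star_{\ell,C}=\frac{\calW_\ell(C)\,C(f^\star)}{\val(f^\star,\calW_\ell)},
\qquad
H=\Big\{v\in V:\ \sum_\ell\sum_{C\ni v}y^\star_{\ell,C}>\tau\Big\}.
\]
Then $y^\star_{\ell,C}\le\calW_\ell(C)$, and $\sum_Cy^\star_{\ell,C}=1$ for each
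$\ell$. Every term has $w$ variables, so $|H|\le kw/\tau$. Let $\calE$ be the
event that every $v\in H$ is frozen to $f^\star(v)$. Its probability is
$(\delta/q)^{|H|}\ge(\delta/q)^{kw/\tau}$.

Condition on $\calE$. Let $g$ be the assignment equal to $h$ on $S$ and to
$f^\star$ elsewhere. Each variable has $g(v)\ne f^\star(v)$ with probability at
most $\delta$. So a term satisfied by $f^\star$ is violated by $g$ with
probability at most $w\delta$, and the total loss
$\sum_{\ell,C}y^\star_{\ell,C}(1-C(g))$ has expectation at most
$kw\delta=\eps_0/2$. By Markov's inequality, with probability at least $\frac12$
the loss is at most $\eps_0$, and hence
\begin{equation}\label{eq:survive}
\sum_Cy^\star_{\ell,C}\,C(g)\ge1-\eps_0\qquad\text{for all }\ell.
\end{equation}

Suppose that $\calE$ and \eqref{eq:survive} hold. Let $t_a=1$ if $g$ satisfies
$a$ and $t_a=0$ otherwise, and let $y_{\ell,C}=y^\star_{\ell,C}\,C(g)$. Then
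\eqref{lp:assign} holds. If $t_a=0$, the left sides of \eqref{lp:term} and
\eqref{lp:cap} vanish. If $t_a=1$, then \eqref{lp:term} holds because
$y^\star_{\ell,C}\le\calW_\ell(C)$, and \eqref{lp:cap} holds because no free
variable is in $H$. Finally, by \eqref{eq:survive} we can scale down each vector
$(y_{\ell,C})_C$ so that \eqref{lp:value} holds. This preserves the other
constraints.
\end{proof}

\subsection{Random Assignments}

Given a solution $(t,y)$ of $\LP(\rho)$, we sample $f$ by setting each variable
$v$ independently to the value $i$ with probability
\begin{equation}\label{eq:round}
p_{v,i}=
\begin{cases}
t_{v,i}&\text{if $v$ is frozen},\\[2pt]
\dfrac{t_{v,i}}w+\dfrac{w-1}{qw}&\text{if $v$ is free}.
\end{cases}
\end{equation}

\begin{lemma}[Rounding]\label{lem:round}
For every $\rho$ and every solution of $\LP(\rho)$, with probability at least
$\frac12$ we have $\val(f,\calW_\ell)\ge(1-2\eps_0)\alpha$ for all $\ell\in[k]$.
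\end{lemma}

\begin{proof}
Every literal $a$ has $p_a^w\ge\alpha t_a$. On a free variable, this is the
AM--GM inequality for $t_a$ and $w-1$ copies of $1/q$. On a frozen variable it
holds because $p_a=t_a\in\{0,1\}$. Let $P(C)=\prod_{a\in C}p_a$ be the
probability that $f$ satisfies $C$. If $a\in C$ has the smallest $p_a$, then
$P(C)\ge p_a^w\ge\alpha t_a$, so \eqref{lp:term} gives
\begin{equation}\label{eq:trevisan}
\alpha\,y_{\ell,C}\le\calW_\ell(C)\,P(C).
\end{equation}
In particular, $y_{\ell,C}=0$ whenever $P(C)=0$, and we omit such terms from now
on. Define
\[
X_{\ell,C}=y_{\ell,C}\cdot\frac{C(f)}{P(C)},\qquad X_\ell=\sum_CX_{\ell,C}.
\]
Then $\val(f,\calW_\ell)\ge\alpha X_\ell$ by \eqref{eq:trevisan}, and
$\E[X_\ell]=1-\eps_0$ by \eqref{lp:value}. It remains to bound $\Var[X_\ell]$.

Fix a free variable $v$ and a possible outcome $f$, and let $a=(v,f(v))$. Any
term $C\ni v$ satisfied by $f$ contains $a$. Its other literals exist only if
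$w\ge2$, and each of them has probability $1$ if frozen and at least
$\frac{w-1}{qw}\ge\frac1{2q}$ if free. Thus $P(C)\ge p_a/(2q)^{w-1}$. Using
\eqref{lp:cap} and $t_a\le wp_a$, we get
\begin{equation}\label{eq:pointwise}
\sum_{C\ni v}X_{\ell,C}
\le\frac{(2q)^{w-1}}{p_a}\sum_{C\ni a}y_{\ell,C}
\le w(2q)^{w-1}\tau.
\end{equation}
If $C$ and $C'$ share no free variable, then $X_{\ell,C}$ and $X_{\ell,C'}$ are
independent. Otherwise their covariance is at most the nonnegative number
$\E[X_{\ell,C}X_{\ell,C'}]$. Therefore, by \eqref{eq:pointwise},
\[
\Var[X_\ell]
\le\sum_{v\notin S}\E\Big[\Big(\sum_{C\ni v}X_{\ell,C}\Big)^2\Big]
\le w(2q)^{w-1}\tau\sum_{v\notin S}\sum_{C\ni v}y_{\ell,C}
\le w^2(2q)^{w-1}\tau
\le\frac{\eps_0^2}{2k}.
\]
Chebyshev's inequality gives $\Pr[X_\ell<1-2\eps_0]\le\frac1{2k}$, and a union
bound over $\ell$ finishes the proof.
\end{proof}

\subsection{The Algorithm}

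\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Input:} Instances $\calW_1,\dots,\calW_k$ prepared as in
Section~\ref{sec:reduction}, and $\eps$.\\
\textbf{Output:} An assignment $f:V\to[q]$.

\smallskip
Run $R=\lceil12(q/\delta)^{kw/\tau}\rceil$ independent trials of the following.
\begin{enumerate}
\item Sample a $\delta$-random restriction $\rho$.
\item Solve $\LP(\rho)$. If it is infeasible, go to the next trial.
\item Sample $f$ according to \eqref{eq:round}. If
  $\val(f,\calW_\ell)\ge\alpha-\eps$ for all $\ell$, return $f$.
\end{enumerate}
If no trial succeeds, return an arbitrary assignment.
\end{minipage}}
\end{center}

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $(1-2\eps_0)\alpha\ge\alpha-\eps$. So by Lemmas~\ref{lem:feasible}
and~\ref{lem:round}, each trial succeeds with probability at least
$\frac14(\delta/q)^{kw/\tau}$. All $R$ trials fail with probability at most
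$e^{-3}<0.1$. A trial solves one linear program with $O(kn^w)$ unknowns and
constraints. Since $kw/\tau=O(k^2/\eps^2)$ and $q/\delta=O(k/\eps)$, the total
time is $2^{O((k^2/\eps^2)\log(k/\eps))}\cdot\poly(n)$.
\end{proof}

\appendix

\section{Algorithm for logarithmically many instances}\label{sec:tight}

In Section~\ref{sec:main}, the parameters $\delta$ and $\tau$ shrink with $k$ so
that all $k$ instances behave well together with probability $\frac12$. Since we
repeat the trial anyway, probability $2^{-k}$ would do. We show that constant
$\delta$ and $\tau$ are enough for this.

\subsection{Concentration inequalities}

Let $x=(x_v)$ be a finite family of independent random variables, each taking
finitely many values. A real function $F(x)$ \emph{has differences} $(b_v)$ if,
for every $v$, changing only $x_v$ changes $F$ by at most $b_v$. We use two
standard results.

\begin{lemma}[McDiarmid's inequality~\cite{McD89}]\label{lem:mcd}
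Let $\lambda,s>0$. If $F$ has differences $(b_v)$ with $\sum_vb_v^2\le s$, then
$\Pr[F<\E[F]-\lambda]\le\exp(-2\lambda^2/s)$.
\end{lemma}

\begin{lemma}[Lov\'asz Local Lemma, see {\cite[Lemma~5.1.1]{AS08}}]
\label{lem:lll}
Consider finitely many events $B$, each determined by a specified set of the
$x_v$. Write $B'\sim B$ if $B'\ne B$ and their sets intersect. Suppose that
weights $\xi(B)\in[0,1)$ satisfy
$\Pr[B]\le\xi(B)\prod_{B'\sim B}(1-\xi(B'))$ for every $B$. Then with
probability at least $\prod_B(1-\xi(B))$, none of the events occurs.
\end{lemma}

The next proof follows Harvey's argument for linear functions~\cite{Har13},
which groups the coefficients by magnitude. We use conditional expectations in
place of his partial sums.

\begin{lemma}\label{lem:joint}
For all $A,\eta>0$ there is a $\theta>0$, independent of $k$, with the following
property. Let $F_1,\dots,F_k$ be functions of $x$, where $F_\ell$ has
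differences $(b_{\ell,v})_v$. Suppose that $\sum_vb_{\ell,v}\le A$ for all
$\ell$, and $\sum_\ell b_{\ell,v}\le\theta$ for all $v$. Then
\[
\Pr\big[F_\ell\ge\E[F_\ell]-\eta\text{ for all }\ell\big]\ge2^{-k}.
\]
\end{lemma}

\begin{proof}
By rescaling, assume $A=1$. Put $\gamma=\eta/3$ and $\theta=2^{-J}$, where the
integer $J\ge3$ is so large that
\begin{equation}\label{eq:J}
2\theta\le\gamma^2/2
\qquad\text{and}\qquad
\exp(-\gamma^22^{j/2}/2)\le4^{-j}\quad\text{for all }j>J.
\end{equation}
For $j\ge J$, define
\[
V_{\ell,j}=\{v:b_{\ell,v}>2^{-j}\},\qquad
m_{\ell,j}=|V_{\ell,j}|+2^{j/2},\qquad
M_{\ell,j}=\E\big[F_\ell\mid(x_v)_{v\in V_{\ell,j}}\big].
\]
The set $V_{\ell,J}$ is empty, so $M_{\ell,J}=\E[F_\ell]$. Choose $J'>J$ such
that $2^{-J'}$ is below every nonzero $b_{\ell,v}$. Then $M_{\ell,J'}=F_\ell$.
For $J<j\le J'$, let $B_{\ell,j}$ be the event
\[
M_{\ell,j}<M_{\ell,j-1}-\gamma2^{-j}m_{\ell,j}.
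\]
It is determined by the variables in $V_{\ell,j}$. If none of these events
occurs, then for every $\ell$,
\[
\E[F_\ell]-F_\ell
\le\gamma\sum_{j>J}\big(2^{-j}|V_{\ell,j}|+2^{-j/2}\big)
\le\gamma\Big(2\sum_vb_{\ell,v}+1\Big)\le\eta.
\]

Fix the values of the variables in $V_{\ell,j-1}$. Then $M_{\ell,j}$ has mean
$M_{\ell,j-1}$, and it is a function of at most $m_{\ell,j}$ further variables,
each with difference at most $2^{1-j}$. Lemma~\ref{lem:mcd} with
$s=4^{1-j}m_{\ell,j}$, followed by \eqref{eq:J}, gives
\[
\Pr[B_{\ell,j}]\le\exp(-\gamma^2m_{\ell,j}/2)
\le4^{-j}\exp(-2\theta|V_{\ell,j}|).
\]
Set $\xi(B_{\ell,j})=4^{-j}$. For each $j$, a variable lies in $V_{\ell,j}$ for
at most $2^j$ values of $\ell$. So the events involving any one variable have
total weight at most $\sum_{j>J}2^{-j}=\theta$. Since $1-\xi\ge e^{-2\xi}$ for
$\xi\in[0,\frac12]$, it follows that
\[
\prod_{B'\sim B_{\ell,j}}(1-\xi(B'))\ge\exp(-2\theta|V_{\ell,j}|).
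\]
Thus Lemma~\ref{lem:lll} applies, and all the events are avoided with
probability at least $\big(1-\sum_{j>J}4^{-j}\big)^k\ge2^{-k}$.
\end{proof}

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Run the trials of Section~\ref{sec:main} with $\delta=\eps_0/(2w)$, and with a
constant $\tau=\tau(q,w,\eps)>0$ small enough for the two applications of
Lemma~\ref{lem:joint} below. If $w=1$, make one more change: round the free
variables with $p_{v,i}=(1-\eps_0)t_{v,i}+\eps_0/q$.

\medskip\noindent\textbf{Relaxation.}
Define $y^\star$, $H$, $\calE$ and $g$ as in the proof of
Lemma~\ref{lem:feasible}, and condition on $\calE$. The sums
$F_\ell=\sum_Cy^\star_{\ell,C}\,C(g)$ are functions of the independent values
$g(v)$, $v\notin H$. They have mean at least $1-w\delta=1-\eps_0/2$ and
differences $b_{\ell,v}=\sum_{C\ni v}y^\star_{\ell,C}$. These satisfy
$\sum_vb_{\ell,v}\le w$ and $\sum_\ell b_{\ell,v}\le\tau$. By
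Lemma~\ref{lem:joint} with $\eta=\eps_0/2$, condition \eqref{eq:survive} holds
with probability at least $2^{-k}$. As before, $\calE$ and \eqref{eq:survive}
make $\LP(\rho)$ feasible.

\medskip\noindent\textbf{Rounding.}
Take any solution of $\LP(\rho)$, and define $P(C)$ and $X_\ell$ as in the proof
of Lemma~\ref{lem:round}. For $w\ge2$, inequality \eqref{eq:trevisan} is
unchanged. For $w=1$ it holds with $(1-\eps_0)\alpha$ in place of $\alpha$,
since $p_a\ge(1-\eps_0)t_a$. In both cases
$\val(f,\calW_\ell)\ge(1-\eps_0)\alpha X_\ell$ and $\E[X_\ell]=1-\eps_0$.

Every nonzero $P(C)$ is at least $\beta=(\eps_0/q)^w$. So, as a function of the
free variables, $X_\ell$ has differences
$b_{\ell,v}=\beta^{-1}\sum_{C\ni v}y_{\ell,C}$. By \eqref{lp:value} we have
$\sum_vb_{\ell,v}\le w/\beta$. Summing \eqref{lp:cap} over the literals on $v$
gives $\sum_\ell b_{\ell,v}\le\tau/\beta$. By Lemma~\ref{lem:joint} with
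$\eta=\eps_0$, with probability at least $2^{-k}$ every $\ell$ has
\[
\val(f,\calW_\ell)\ge(1-\eps_0)(1-2\eps_0)\alpha\ge\alpha-\eps.
\]

A trial therefore succeeds with probability at least
$4^{-k}(\delta/q)^{kw/\tau}=2^{-O(k)}$, and $2^{O(k)}$ trials suffice.
\end{proof}

\end{document}
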